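\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\sd}{\Sigma\Delta}
\newcommand{\dpcm}{\mathrm{DPCM}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of the Duality between Sigma-Delta Modulation and DPCM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Sigma-delta modulation and differential pulse-code modulation (DPCM) both place a filter in a loop around a quantizer, the first to shape the quantization noise and the second to predict the source. Ordentlich and Erez showed that, for every choice of this filter, sigma-delta modulation of any band-limited Gaussian input has the same rate-distortion trade-off as DPCM of a spectrally flat input with the same band and variance. Their proof derives a rate formula for each scheme and compares the two. We show that the second derivation is unnecessary. After rescaling, the DPCM encoder is a sigma-delta encoder driven by another band-limited Gaussian input of the same variance, so its rate is a special case of the sigma-delta rate. The same reduction covers frequency-weighted distortion and non-Gaussian quantization noise.
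\end{abstract}

\section{Introduction}
\label{sec:intro}

A data converter is usually designed before its input is known. The designer may be given the bandwidth and the power of the signal, but seldom its spectrum. A natural model for this situation is the \emph{compound class} $\cS$ of all zero-mean stationary Gaussian sequences with variance $\sigma_X^2$ whose power spectral density (PSD) vanishes outside $[-\pi/L,\pi/L]$. Here $L\geq1$ is the over-sampling ratio.

Sigma-delta modulation suits this model. It feeds past quantization errors back through a filter $C(Z)$, so as to move their power out of the signal band, where the decoder discards it. Differential pulse-code modulation (DPCM) uses its filter to predict the next sample from past reconstructions, and quantizes only the prediction error. Unlike sigma-delta modulation, it performs differently on different members of $\cS$.

Ordentlich and Erez~\cite[Theorem~1]{oe} proved that the two schemes are nevertheless dual. When the quantizer is modeled by additive white Gaussian noise (AWGN), sigma-delta modulation of \emph{any} member of $\cS$ matches DPCM of the \emph{flat} member in both rate and distortion, filter by filter. The design of a sigma-delta filter under arbitrary constraints thereby becomes a linear prediction problem. This paper gives a simpler proof of their theorem.

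\subsection{Connection to Previous Work}

The proof in~\cite{oe}, which is the simplest we know of, consists of two parallel analyses~\cite[Propositions~1 and~2]{oe}. For each scheme it finds the distortion, splits the variance of the quantizer input into a source term and a noise term, evaluates both, and converts their sum into a mutual information. The two resulting formulas agree once the noise variances are matched. The DPCM analysis extends to arbitrary filters a calculation that Zamir, Kochman and Erez~\cite{zke} made for the optimal predictor.

Feedback quantizers with a general pre-filter and post-filter were studied by Derpich \emph{et al.}~\cite{dsqg},~\cite[Section~V]{doq}. One can also reach the duality from their spectral formulas, by inserting the pre-filters $1$ and $1-C(Z)$ and appending a low-pass filter. This again evaluates two rates and compares them. The sigma-delta side alone was later studied by Ohno \emph{et al.}~\cite{ostn}.

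Our ingredients are all known. The sigma-delta calculation in Proposition~\ref{prop:sd} is the standard one~\cite{oe,dsqg,ostn}, and the DPCM error identity is classical~\cite{jn}. So is the fact that a DPCM encoder equals a sigma-delta encoder preceded by the filter $1-C(Z)$. Ordentlich and Erez attribute this fact to Tewksbury and Hallock~\cite{th} and to Derpich~\cite{derpich}, and the corresponding equation occurs in their own DPCM calculation. They treat it as distinct from their duality, because a data converter would have to realize the pre-filter in analog form.

\subsection{Contributions}

We add one observation: \emph{up to a gain, filtering does not take a process out of $\cS$}. The pre-filter may therefore be regarded as part of the source, and never has to be realized. The gain that restores the variance of the flat source is exactly the gain that converts the DPCM noise level into the sigma-delta noise level. Thus the rescaled DPCM encoder is one of the systems that the sigma-delta analysis already covers. To our knowledge, the duality has not previously been derived in this way.

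Section~\ref{sec:main} proves~\cite[Theorem~1]{oe} by this reduction, in full generality and with its explicit rate formula. The original proof is already elementary, and the saving is the removal of one of its two rate analyses. We do not compute the variance of the DPCM quantizer input or derive a DPCM rate formula, and there are no formulas to match. Only one integral from that analysis remains, as the normalization of the filtered source.

The reduction identifies signals rather than numbers, so it also applies when the rate formula does not. Section~\ref{sec:scalar} uses this to extend the duality to i.i.d.\ noise of any law, including the uniform noise of a dithered scalar quantizer.

\section{Main Result}
\label{sec:main}

We first fix notation. Processes are real, zero-mean and stationary, and logarithms are binary. We write $FY$ for the output of a filter $F$ with input $Y=\{Y_n\}$, and set
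\begin{align}
\|F\|^2\triangleq\frac{1}{2\pi}\int_{-\pi}^{\pi}|F(\omega)|^2\,d\omega.\nonumber
\end{align}
Let $H$ be the ideal low-pass filter, whose response is the indicator of $[-\pi/L,\pi/L]$. Then $\|H\|^2=1/L$, and $HX=X$ for every $X\in\cS$. The flat member of $\cS$ has PSD $L\sigma_X^2H(\omega)$.

Two textbook facts will be used. First, filtering by $F$ preserves Gaussianity and multiplies the PSD by $|F(\omega)|^2$, the output being defined in mean square whenever this product is integrable. Second, independent zero-mean Gaussian variables $U_n$ and $N_n$ satisfy~\cite[Chapter~9]{ct}
\begin{align}
I(U_n;U_n+N_n)=\frac12\log\left(1+\frac{\EE U_n^2}{\EE N_n^2}\right).\label{eq:awgn}
\end{align}

Let $C(Z)=\sum_{k\geq1}c_kZ^{-k}$ be a strictly causal filter. It may have infinitely many taps. We require only $\|C\|<\infty$, without which the noise fed back would have infinite variance. The \emph{sigma-delta test channel}~\cite[Figure~1]{oe} is
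\begin{align}
U=X-CN,\qquad \hat X=H(U+N),\label{eq:sd}
\end{align}
and the \emph{DPCM test channel}~\cite[Figure~2]{oe} is
\begin{align}
U=X-CV,\quad V=U+N+CV,\quad \hat X=HV.\label{eq:dpcm}
\end{align}
In both, $X$ is the source, $U$ is the quantizer input, $\hat X$ is the reconstruction, and $N$ is AWGN independent of $X$. The \emph{distortion} is $\EE(\hat X_n-X_n)^2$, and the \emph{rate} is the scalar mutual information $I(U_n;U_n+N_n)$. We add the labels $\sd$ and $\dpcm$ when the two channels appear together.

Fix a target distortion $D>0$ and put\footnote{The theorem in~\cite{oe} divides by $\beta$, and so presupposes $\beta>0$. This always holds, because a nonzero function of the Hardy class $H^2$ has nonzero boundary values almost everywhere~\cite[Theorem~17.18]{rudin}.}
\begin{align}
\beta&\triangleq\|H(1-C)\|^2=\frac{1}{2\pi}\int_{-\pi/L}^{\pi/L}|1-C(\omega)|^2\,d\omega,\nonumber\\
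R&\triangleq\frac12\log\left(1+\|C\|^2+\frac{\beta\sigma_X^2}{D}\right).\nonumber
\end{align}
The first proposition is the only rate calculation we need.

\begin{proposition}
\label{prop:sd}
For every source $X\in\cS$, the channel~\eqref{eq:sd} with noise variance $D/\beta$ has distortion $D$ and rate $R$.
\end{proposition}

\begin{IEEEproof}
The error $\hat X-X=H(1-C)N$ has variance $\beta\cdot D/\beta=D$. The variable $U_n$ is Gaussian with variance $\sigma_X^2+\|C\|^2D/\beta$, and is independent of $N_n$ by strict causality. Now apply~\eqref{eq:awgn}.
\end{IEEEproof}

The second proposition turns the DPCM encoder into an instance of the first.

\begin{proposition}
\label{prop:red}
With the flat source and noise variance $LD$, the channel~\eqref{eq:dpcm} has distortion $D$. Its signals $U$ and $N$, divided by $g\triangleq\sqrt{L\beta}$, are those of the channel~\eqref{eq:sd} with a source $X'\in\cS$ and noise variance $D/\beta$.
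\end{proposition}

\begin{IEEEproof}
By~\eqref{eq:dpcm}, $V=X+N$. Hence the error $\hat X-X=HN$ has variance $LD/L=D$, and
\begin{align}
\frac{U}{g}=\underbrace{\frac{(1-C)X}{g}}_{X'}\;-\;C\,\frac{N}{g}.\label{eq:key}
\end{align}
This is the encoder equation in~\eqref{eq:sd}, with noise variance $LD/g^2=D/\beta$. As a filtered version of $X$, the process $X'$ is stationary, Gaussian, band-limited and independent of $N$. Its variance is $L\sigma_X^2\beta/g^2=\sigma_X^2$, so $X'\in\cS$.
\end{IEEEproof}

Dividing by $g$ does not change a mutual information. Proposition~\ref{prop:sd}, applied to $X'$, therefore shows that the DPCM rate is $R$ as well. This proves the duality theorem.

\begin{theorem}[{Ordentlich and Erez~\cite[Theorem~1]{oe}}]
\label{thm:main}
Let $X^{\sd}$ be any member of $\cS$, let $X^{\dpcm}$ be the flat member, and let $C(Z)$ be strictly causal. With the noise variances
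\begin{align}
\sigma^2_{\sd}=\frac{D}{\frac{1}{2\pi}\int_{-\pi/L}^{\pi/L}|1-C(\omega)|^2d\omega},\qquad\sigma^2_{\dpcm}=LD,\nonumber
\end{align}
the channels~\eqref{eq:sd} and~\eqref{eq:dpcm} both have distortion $D$, and
\begin{align}
&I(U_n^{\sd};U_n^{\sd}+N_n^{\sd})\nonumber\\
&\quad=I(U_n^{\dpcm};U_n^{\dpcm}+N_n^{\dpcm})\nonumber\\
&\quad=\frac12\log\bigg(1+\frac{1}{2\pi}\int_{-\pi}^{\pi}|C(\omega)|^2d\omega\nonumber\\
&\qquad\qquad\qquad+\frac{\sigma_X^2}{D}\cdot\frac{1}{2\pi}\int_{-\pi/L}^{\pi/L}|1-C(\omega)|^2d\omega\bigg).\nonumber
\end{align}
\end{theorem}

\begin{remark}
It is pointed out in~\cite[Remark~3]{oe} that adding the pre- and post-filters generally changes a sigma-delta system. There is no conflict with~\eqref{eq:key}. That comparison holds the source fixed, whereas we let it move within $\cS$. The new source $X'$ depends on $C(Z)$, but this is harmless, since Proposition~\ref{prop:sd} holds on the whole class.
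\end{remark}

The filter design rule of~\cite{oe} can be read from the same identity. With $X^{\dpcm}$ and $N^{\dpcm}$ as in Theorem~\ref{thm:main}, let
\begin{align}
e(C)\triangleq\EE\left(X_n^{\dpcm}-\left[C(X^{\dpcm}+N^{\dpcm})\right]_n\right)^2\label{eq:pred}
\end{align}
be the mean-squared error of $C(Z)$ as a predictor of the flat source from its noisy past. Neither $X^{\dpcm}$ nor $N^{\dpcm}$ depends on the filter.

\begin{theorem}[{\cite[Theorem~2]{oe}}]
\label{thm:filter}
If the channel~\eqref{eq:sd} has a source in $\cS$ and distortion $D$, then its rate is
\begin{align}
\frac12\log\left(1+\frac{e(C)}{LD}\right).\label{eq:design}
\end{align}
Hence, within any family of strictly causal filters, the filters that minimize the rate at distortion $D$ are exactly those that minimize $e(C)$.
\end{theorem}

\begin{IEEEproof}
The distortion equals $\beta\sigma^2_{\sd}$, so $\sigma^2_{\sd}=D/\beta$. By Proposition~\ref{prop:sd}, the rate is then that of the channel~\eqref{eq:key}. There the quantizer input has variance $e(C)/g^2$ and the noise has variance $LD/g^2$, so~\eqref{eq:awgn} gives~\eqref{eq:design}.
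\end{IEEEproof}

\subsection{Extension to Frequency-Weighted Distortion}

Errors at different frequencies need not be equally harmful. Given an even, integrable weight $P(\omega)\geq0$, the \emph{weighted distortion} is $\frac{1}{2\pi}\int_{-\pi}^{\pi}P(\omega)S_E(\omega)\,d\omega$, where $S_E$ is the PSD of $\hat X-X$. The following result appears in~\cite{oe} with a sketch that repeats both analyses. In the reduction, only the value of $\beta$ changes.

\begin{theorem}[{\cite[Theorem~3]{oe}}]
\label{thm:weighted}
Theorem~\ref{thm:filter} holds for weighted distortion $D\in(0,\infty)$ when the Gaussian process $X^{\dpcm}$ in~\eqref{eq:pred} is given the PSD $L\sigma_X^2P(\omega)H(\omega)$.
\end{theorem}

\begin{IEEEproof}
Let
\begin{align}
\beta_P\triangleq\frac{1}{2\pi}\int_{-\pi/L}^{\pi/L}P(\omega)|1-C(\omega)|^2\,d\omega.\nonumber
\end{align}
The error $H(1-C)N^{\sd}$ has weighted distortion $\beta_P\sigma^2_{\sd}$, so $0<\beta_P<\infty$ and $\sigma^2_{\sd}=D/\beta_P$. The process $(1-C)X^{\dpcm}$ has variance $L\sigma_X^2\beta_P$. With $g=\sqrt{L\beta_P}$, equation~\eqref{eq:key} therefore again describes a sigma-delta channel with a source in $\cS$ and noise variance $\sigma^2_{\sd}$. By Proposition~\ref{prop:sd}, all such channels have the same rate. For this one, \eqref{eq:awgn} gives~\eqref{eq:design} as before.
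\end{IEEEproof}

\section{Duality with a Scalar Uniform Quantizer}
\label{sec:scalar}

Practical converters use scalar quantizers, whose errors are not Gaussian. A uniform quantizer with unlimited range and subtractive dither acts as additive i.i.d.\ uniform noise, independent of the source; see~\cite[Lemma~4.1.1]{zamir} and~\cite[Section~III]{oe}. This motivates considering~\eqref{eq:sd} and~\eqref{eq:dpcm} with non-Gaussian noise. Formula~\eqref{eq:awgn} is then unavailable, but the reduction does not depend on it.

\begin{theorem}
\label{thm:law}
Let $\xi$ be any i.i.d.\ sequence with zero mean and unit variance. In the setting of Theorem~\ref{thm:main}, let the noises be distributed as $\sigma_{\sd}\xi$ and $\sigma_{\dpcm}\xi$, each independent of its source. Then both channels have distortion $D$, and for every $n$ the pairs
\begin{align}
\frac{(U_n^{\sd},N_n^{\sd})}{\sigma_{\sd}}\qquad\text{and}\qquad\frac{(U_n^{\dpcm},N_n^{\dpcm})}{\sigma_{\dpcm}}\nonumber
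\end{align}
have the same distribution. In particular, the two rates are equal.
\end{theorem}

\begin{IEEEproof}
Gaussianity of the noise was used neither for the distortions nor in Proposition~\ref{prop:red}. Since $g=\sigma_{\dpcm}/\sigma_{\sd}$, the noise $N^{\dpcm}/g$ in~\eqref{eq:key} has the law of $N^{\sd}$. It remains to see that the law of $(U_n,N_n)$ in~\eqref{eq:sd} is the same for all sources in $\cS$, and hence for $X^{\sd}$ and $X'$. This pair is a fixed function of the sample $X_n$ and the sequence $N$. These are independent, and $X_n\sim\mathcal N(0,\sigma_X^2)$ throughout $\cS$.
\end{IEEEproof}

For uniform noise, the quantization step is $\sqrt{12}$ times the standard deviation of the noise. Theorem~\ref{thm:law} then says that at any given time, the two quantizer inputs are equally likely to exceed any given number of steps. This statement concerns one sample in the additive-noise model. A bound on the overload probability of a finite-range sigma-delta quantizer over a whole block is given in~\cite[Theorem~4]{oe}.

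\end{document}
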